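# Point Sources near Arrays of Disclinations: Exact Far-Field Self-Forces and a Sharp Screening Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the far-field self-energy and self-force of a point charge and of a small current loop near any finite array of parallel disclinations with zero net Frank angle and zero Burgers vector. The coefficients are exact in the Frank angles. The leading term depends on the quadrupole moment and on the excess area of the array, and we evaluate both for linear and square quadrupoles. We then determine how far the self-interaction can be suppressed by arranging the defects. For an infinite wire the decay can be faster than any prescribed power of the distance $\rho$. For a point charge we prove that the self-energy of a nontrivial array cannot decay faster than $\rho^{-9}\ln\rho$, nor the force faster than $\rho^{-10}\ln\rho$. An array of 33 disclinations attains these rates. The sharp rates for a current loop are $\rho^{-11}\ln\rho$ and $\rho^{-12}\ln\rho$.

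## I. Introduction

A wedge disclination and a straight cosmic string share the same geometry, a locally flat space with a conical singularity [1]. A charge at rest in this space feels a force, because the cone distorts its field. Linet [2] and Smith [3] computed the force for a single cone. Khusnutdinov and Bezerra [4] expressed it through scattering data for an axially symmetric thick string.

With several defects the variables no longer separate. Point charges have then been treated by perturbation theory in the deficit angles [5] (see also [6]). Exact results exist for infinite wires parallel to the defects, for which the problem is two-dimensional and conformally invariant. Grats and García [7] and Bezerra de Mello, Bezerra and Grats [8] showed that the self-energy of a wire is proportional to the conformal factor. Grats and Rossikhin [9] included sources with higher multipole moments.

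Carvalho, Garcia and Furtado [10] recently applied the wire formula to linear and square quadrupoles, and argued that a more symmetric arrangement shortens the range of the self-force. This raises two questions. What is the force on a localized source when the Frank angles are not small? And how short can its range be made?

Here we answer both questions for all *compensated* arrays, meaning those with zero net Frank angle and zero Burgers vector. The first answer is Eqs. (4.16) and (4.17), which hold to all orders in the Frank angles. The second is our main result. The leading far-field term of the self-energy of a point charge always has one of the orders

$$\rho^{-3},\quad\rho^{-4},\quad\dots,\quad\rho^{-8},\quad\rho^{-9}\ln\rho ,\tag{1.1}$$

and the last of these occurs. The obstruction to further screening is nonlinear in the Frank angles, so a superposition of single-defect forces cannot detect it. To our knowledge neither result has been obtained before.

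Several of our tools come from other work. Kupferman, Moshe and Solomon [11] showed that a metric quadrupole has trivial monodromy. Low-frequency expansions in powers and logarithms are known for general planar scatterers [12]. Ammari, Kang, Lee and Lim [13] cancelled scattering coefficients with concentric layers, and Faber polynomials were used for polarization tensors in [14]. We derive the versions we need.

Section II describes the geometry, and Section III evaluates its invariants for quadrupoles. Section IV constructs the Green function and derives the self-energies, the screening limit and the forces. Section V concludes.

## II. Compensated Arrays and the Conformal Metric

Let $z$ be a complex coordinate transverse to the defect lines and $x_3$ the coordinate along them. A finite array has the metric

$$ds^2=e^{2\Omega}|dz|^2+dx_3^2,\qquad \Omega=\sum_j\beta_j\ln|z-z_j| .\tag{2.1}$$

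The points $z_j$ are distinct, and the cone angle at $z_j$ is $2\pi(1+\beta_j)$. We assume that $\beta_j>-1$ and that the $\beta_j$ are not all zero. In terms of the moments $M_p=\sum_j\beta_jz_j^p$, the array is compensated when $M_0=M_1=0$. We assume this throughout.

Beyond the outermost defect, $\Omega=-\mathrm{Re}\sum_{p\ge2}M_p/(pz^p)$. There $e^\Omega=|f'|$, where

$$w=f(z)=z+\frac{M_2}{2z}+\frac{M_3}{6z^2}+\dots,\qquad f'=\exp\Big(-\sum_{p\ge2}\frac{M_p}{pz^p}\Big).\tag{2.2}$$

Far from the array the space is therefore exactly Euclidean, with Cartesian coordinate $w=\rho e^{i\varphi}$.

Let $\Sigma_\rho$ be the part of the cross-section enclosed by the circle $|w|=\rho$, and put $V=e^{2\Omega}-1$. The *excess area* is

$$A=\mathrm{Area}(\Sigma_\rho)-\pi\rho^2=\lim_{r\to\infty}\int_{|z|<r}V\,d^2z .\tag{2.3}$$

The first expression is independent of $\rho$ for large $\rho$. The second follows because the image of $|z|=r$ under $f$ encloses a Euclidean area $\pi r^2+O(r^{-2})$.

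Since $M_0=0$, the angular mean of $\Omega$ on $|z|=r$ is $\sum_{|z_j|>r}\beta_j\ln(|z_j|/r)$. For any centered disc containing the defects, it follows that

$$\int2\Omega\,|z|^{2l}\,d^2z=\frac{\pi}{(l+1)^2}\sum_j\beta_j|z_j|^{2l+2},\qquad l=0,1,2,\dots\tag{2.4}$$

Because $V>2\Omega$ wherever $\Omega\neq0$, the case $l=0$ gives

$$A>\pi\sum_j\beta_j|z_j|^2 .\tag{2.5}$$

The right-hand side is the value of $A$ to first order in the $\beta_j$.

## III. Linear and Square Quadrupoles

In both configurations the coordinate axes are mirror lines, so they are straight between defects. Each quadrant is a flat polygon that agrees at infinity with a right-angled wedge. By Stokes' theorem, $A/4$ is the signed area between the boundaries of the polygon and the wedge. We take $0<|\beta|<1$.

The linear quadrupole has strengths $\beta$ at $\pm D$ and $-\beta$ at $\pm d$, with $0<d<D$. Along the real axis, the boundary runs a length $L_1$, turns left by $\pi\beta$, runs a length $L_2$, and turns back. The lengths are

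$$L_1=\int_0^d\Big(\frac{D^2-x^2}{d^2-x^2}\Big)^\beta dx,\qquad L_2=\int_d^D\Big(\frac{D^2-x^2}{x^2-d^2}\Big)^\beta dx .$$

The polygon and the wedge differ by a trapezoid of height $L_2\sin\pi\beta$, so

$$M_2=2\beta(D^2-d^2),\qquad A_{\rm lin}=2L_2\sin\pi\beta\,(2L_1+L_2\cos\pi\beta).\tag{3.1}$$

The square quadrupole has strengths $\beta$ at $\pm a$ and $-\beta$ at $\pm ia$. Its polygon has vertices $0$, $L_+$ and $iL_-$, where

$$L_\pm=a\int_0^1\Big(\frac{1-x^2}{1+x^2}\Big)^{\pm\beta}dx .$$

The two infinite sides point along $e^{-i\pi\beta}$ and $ie^{-i\pi\beta}$. The signed distances $\ell_\pm$ from the apex of the wedge to the two defects therefore satisfy $\ell_+-i\ell_-=(L_+-iL_-)e^{i\pi\beta}$. Subtracting the areas of two right triangles gives

$$A_{\rm sq}=2(L_+L_--\ell_+\ell_-)=\mathrm{Im}\big[(L_+-iL_-)^2(e^{2\pi i\beta}-1)\big].$$

The substitution $x=\tan(t/2)$ reduces $L_\pm$ to beta integrals, with the result

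$$\frac{L_\pm}{a}=\gamma_\pm\mp\frac{\pi\beta}{2\gamma_\pm},\qquad \gamma_\pm=\sqrt\pi\,\frac{\Gamma(1\pm\beta/2)}{\Gamma\big((1\pm\beta)/2\big)} .$$

The reflection formula gives $\gamma_+\gamma_-=(\pi\beta/2)\cot(\pi\beta/2)$. Hence $L_+-iL_-=a(\gamma_+-i\gamma_-)e^{-i\pi\beta/2}/\cos(\pi\beta/2)$, and

$$M_2=4\beta a^2,\qquad A_{\rm sq}=4a^2\tan\frac{\pi\beta}{2}\,\big(\gamma_+^2-\gamma_-^2\big).\tag{3.2}$$

By (2.5), $A_{\rm sq}>0$. It behaves as $8\pi(\ln2)\beta^2a^2$ for small $\beta$ and diverges as $|\beta|\to1$.

Since $M_2\neq0$, the conformal factor of the square decays as $r^{-2}$, like that of the linear array. The $r^{-3}$ expression given for it in [10] is not harmonic, so it cannot be the far field of four point defects. Faster decay does occur for the regular $2N$-gon with alternating strengths and $N\geq3$:

$$\Omega=\beta\ln\left|\frac{z^N-a^N}{z^N+a^N}\right|=O(|z|^{-N}).\tag{3.3}$$

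A wire of charge density $\lambda$ has self-energy $\lambda^2\Omega$ per unit length [7,8]. Wires can thus be screened to any order.

## IV. Electrostatic and Magnetostatic Self-Energies of Point Sources

We use Gaussian units. Let $\Delta_g$ be the Laplacian of the cross-section, and let $G_k$ be the Green function of $-\Delta_g+k^2$ with finite field energy at the defect cores. The three-dimensional Green function is

$$G^{(3)}=\frac1\pi\int_0^\infty G_k\cos k(x_3-x_3')\,dk .$$

In the Euclidean region we subtract the free Green function and define, for $\nu\ge0$,

$$\mathcal G_k(w)=\lim_{w'\to w}\Big[G_k(w,w')-\frac{K_0(k|w-w'|)}{2\pi}\Big],\qquad W_\nu(w)=\int_0^\infty k^\nu\,\mathcal G_k(w)\,dk .\tag{4.1}$$

A point charge $q$ has self-energy $2\pi q^2G^{(3)}_{\rm reg}$. A small loop with magnetic moment $\mathfrak m$ along the defect lines has magnetic scalar potential $4\pi\mathfrak m\,\partial_{3'}G^{(3)}$. At fixed current, its mechanical potential energy is $-\tfrac12\mathfrak mB_3^{\rm reg}=2\pi\mathfrak m^2\partial_3\partial_{3'}G^{(3)}_{\rm reg}$. Therefore

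$$U_{\rm ele}=2q^2W_0,\qquad U_{\rm mag}=2\mathfrak m^2W_2 ,\tag{4.2}$$

and in both cases the force is $-\nabla U$.

### A. Green Function in the Metric of the Array

We first make the perturbation compactly supported. Choose a smooth radial cutoff $\chi$ that vanishes for $|z|\le R_0$, equals one for $|z|\ge2R_0$, and satisfies $|\nabla\chi|\le2/R_0$. Put

$$y=F(z)=z+\chi\,(f(z)-z).$$

For large $R_0$ the differential of $F$ is uniformly close to the identity. Then $F$ is a diffeomorphism of the plane, and $y=w$ far from the array.

In this coordinate the quadratic form of $-\Delta_g+k^2$ is $\int(\sigma\nabla u\cdot\nabla v+k^2huv)\,d^2y$. The matrix $\sigma$ is smooth and positive. The density $h$ is positive almost everywhere, and is locally in $L^p$ for some $p>1$ because $\beta_j>-1$. Both $\sigma-1$ and $h-1$ are supported inside a disc $\mathcal D=\{|y|<R\}$.

Let $H$ be the Sobolev space $H^1(\mathcal D)$, with dual $H^*$ and bilinear pairing $\langle\cdot,\cdot\rangle$. By Sobolev embedding,

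$$\langle v,Bu\rangle=\int_{\mathcal D}\big[(\sigma-1)\nabla u\cdot\nabla v+k^2(h-1)uv\big]d^2y\tag{4.3}$$

defines a bounded operator $B:H\to H^*$. Let $G^0:H^*\to H$ be convolution with $K_0(k|y|)/2\pi$, and put $g(y)=K_0(k|w-y|)/2\pi$. For $\rho>R$ the resolvent identity gives

$$\mathcal G_k(w)=-\langle g,Tg\rangle,\qquad T=B(1+G^0B)^{-1}=B-BG_kB .\tag{4.4}$$

For $k\ge k_0>0$ the quadratic form is uniformly coercive on $H^1(\mathbb R^2)$, so $\|T\|=O(k^4)$. Since $g$ is exponentially small in $k\rho$, this range contributes only $O(e^{-c\rho})$ to $W_\nu$.

For small $k$ we separate the logarithm by writing $G^0=S-P\ln k$, where $P$ is convolution with $I_0(k|y|)/2\pi$. Both $S$ and $P$ are analytic in $k^2$. At $k=0$ the kernel of $S$ is $-\ln|y|/2\pi$ plus a constant.

The operator $1+SB$ is invertible at $k=0$. Indeed, $B(0)u$ has zero integral, so $S(0)B(0)u$ decays at infinity. The equation $(1+SB)u=u_*$ is then equivalent to

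$$u=u_*+v,\qquad \nabla\cdot\sigma\nabla v=B(0)u_*,\qquad v\to0\ \text{at infinity}.$$

The Lax–Milgram lemma gives a solution with $\nabla v\in L^2$, unique up to a constant. It is harmonic outside $\mathcal D$, so it has a limit at infinity, and the condition $v\to0$ fixes the constant.

It follows that $\tau=B(1+SB)^{-1}$ is symmetric and analytic in $k^2$ near zero. Moreover $\tau(0)$ annihilates constants, so $P\tau=O(k^2)$. For small $k$ we obtain the convergent series

$$T=\tau+(\ln k)\,\tau P\tau+(\ln k)^2\,\tau P\tau P\tau+\dots\tag{4.5}$$

No smallness of the $\beta_j$ has been used.

Now let $e_n(y)=I_n(k|y|)e^{in\arg y}$, and define

$$\tau_{mn}=\langle\bar e_m,\tau e_n\rangle=\sum_j\tau^{(j)}_{mn}k^j,\qquad \tau_{mn}=\tau_{-n,-m}=\overline{\tau_{nm}} .\tag{4.6}$$

Only the orders $j=|m|+|n|,\ |m|+|n|+2,\dots$ occur. The first of these is absent when $m=0$ or $n=0$, because $\tau(0)$ annihilates constants. In particular $\tau^{(0)}=\tau^{(1)}=0$.

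The addition theorems for Bessel functions read

$$g=\frac1{2\pi}\sum_nK_n(k\rho)e^{-in\varphi}e_n,\qquad P(y,y')=\frac1{2\pi}\sum_p(-1)^pe_p(y)\bar e_p(y').\tag{4.7}$$

We also need the following integral [15], valid for $\alpha+1>|m|+|n|$:

$$J_\alpha(m,n)=\int_0^\infty s^\alpha K_m(s)K_n(s)\,ds=\frac{2^{\alpha-2}}{\Gamma(\alpha+1)}\prod_{\pm,\pm}\Gamma\Big(\frac{\alpha+1\pm m\pm n}2\Big)>0 .\tag{4.8}$$

We insert (4.5) and (4.7) into (4.4), put $k=s/\rho$, and integrate term by term. To justify this, take $\rho>4R$. The Taylor remainder of $g$ of order $j$ in $y$ has $H$-norm at most $c_j\rho^{-j}(1+|\ln s|)e^{-s/2}$. The remainder of (4.5) of order $j$ in $k$ is $O(k^j|\ln k|^j)$. After integration, the remainder of total order $j$ is thus $O(\rho^{-j-1-\nu}\ln^j\rho)$, and $j$ may be taken as large as we wish. The same argument applies to $\nabla_wg$, so the expansion can be differentiated.

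Suppose that $\tau^{(j)}=0$ for all $j<j_0$, where $j_0\geq2$. The term of (4.5) with $l$ logarithms then has matrix elements of order $k^{(l+1)j_0}$. Consequently

$$W_\nu=-\frac1{4\pi^2}\sum_{j=j_0}^{2j_0-1}\frac{C_j(\varphi)}{\rho^{j+1+\nu}}+\frac{\Lambda(\varphi)}{8\pi^3}\frac{\ln\rho}{\rho^{2j_0+1+\nu}}+O(\rho^{-2j_0-1-\nu}),\tag{4.9}$$

where

$$C_j=\sum_{m,n}\tau^{(j)}_{mn}J_{j+\nu}(m,n)e^{i(m-n)\varphi},\tag{4.10}$$

$$\Lambda=\sum_{m,n,p}(-1)^p\,\tau^{(j_0)}_{mp}\tau^{(j_0)}_{pn}J_{2j_0+\nu}(m,n)e^{i(m-n)\varphi}.\tag{4.11}$$

These sums are finite. The unit of length in $\ln\rho$ affects only the remainder.

### B. Self-Energy in the Far Field

To compute the coefficients, introduce the boundary pairing

$$[v,u]=\oint_{|w|=\rho}(v\,\partial_\rho u-u\,\partial_\rho v)\,dl .$$

The function $u_n=e_n-S\tau e_n$, with the convolution taken on the whole plane, solves $\Delta_gu_n=k^2u_n$ and satisfies $Bu_n=\tau e_n$. Green's identity applied to (4.3) gives

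$$\tau_{mn}=[\bar e_m,u_n]\qquad\text{for every }\rho>R .\tag{4.12}$$

For $n\ge0$ write

$$u_n=\frac{(k/2)^n}{n!}\big(u_n^{(0)}+k^2u_n^{(1)}+\dots\big),\qquad \Delta_gu_n^{(0)}=0,\quad \Delta_gu_n^{(i+1)}=u_n^{(i)} .$$

The leading term is harmonic in the entire $z$-plane and equals $w^n+o(1)$ at infinity. It is therefore the Faber polynomial $\Phi_n$, the polynomial in $z$ determined by

$$\Phi_n(z)=w^n+\sum_{m\ge1}c_{nm}w^{-m},\qquad \Phi_0=1,\quad\Phi_1=z .$$

Since $[w^m,w^{-m}]=-4\pi m$ and $[\bar w^m,\Phi_n]=0$, we find for $m,n\ge1$

$$\tau^{(m+n)}_{mn}=0,\qquad \tau^{(m+n)}_{-m,n}=-\frac{4\pi m\,c_{nm}}{2^{m+n}\,m!\,n!} .\tag{4.13}$$

For $m=0$, the first surviving order of (4.12) involves $[1,u_n^{(1)}]+[\rho^2/4,\Phi_n]$. The first bracket is the integral of $\Phi_n$ over $\Sigma_\rho$. The second equals $-\pi\rho^2$ for $n=0$ and vanishes otherwise. Thus

$$\tau^{(2)}_{00}=A,\qquad \tau^{(n+2)}_{0n}=\frac{A_n}{2^nn!},\qquad A_n=\int_{\Sigma_\rho}\Phi_n\,e^{2\Omega}d^2z\quad(n\ge1).\tag{4.14}$$

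Inverting (2.2) gives $c_{11}=-M_2/2$ and $c_{12}=-M_3/6$. Up to the symmetries (4.6), the only possibly nonzero entries of orders two and three are therefore

$$\tau^{(2)}_{00}=A,\qquad\tau^{(2)}_{-1,1}=\frac{\pi M_2}2,\qquad\tau^{(3)}_{01}=\frac{A_1}2,\qquad\tau^{(3)}_{-2,1}=\frac{\pi M_3}{12} .$$

Substitution in (4.10) yields

$$\begin{aligned}C_2&=J_{2+\nu}(0,0)\,A+\pi J_{2+\nu}(1,1)\,\mathrm{Re}(M_2e^{-2i\varphi}),\\ C_3&=2J_{3+\nu}(0,1)\,\mathrm{Re}(A_1e^{-i\varphi})+\frac\pi3J_{3+\nu}(1,2)\,\mathrm{Re}(M_3e^{-3i\varphi}).\end{aligned}\tag{4.15}$$

Taking $j_0=2$ in (4.9) and evaluating (4.8), we obtain for every compensated array

$$U_{\rm ele}=-\frac{q^2}{64\rho^3}\Big[A+3\pi\,\mathrm{Re}(M_2e^{-2i\varphi})\Big]-\frac{q^2}{128\rho^4}\mathrm{Re}\Big[6A_1e^{-i\varphi}+5\pi M_3e^{-3i\varphi}\Big]+O\Big(\frac{\ln\rho}{\rho^5}\Big),\tag{4.16}$$

$$U_{\rm mag}=-\frac{9\mathfrak m^2}{1024\rho^5}\Big[3A+5\pi\,\mathrm{Re}(M_2e^{-2i\varphi})\Big]+O(\rho^{-6}).\tag{4.17}$$

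As a check, a single weak cone gives $U_{\rm ele}\simeq-\pi\beta q^2/(16\rho)$ [2,3]. Summing over the defects and expanding in Legendre polynomials gives the leading term

$$-\frac{\pi q^2}{64\rho^3}\Big[\sum_j\beta_j|z_j|^2+3\,\mathrm{Re}(M_2e^{-2i\varphi})\Big].$$

This agrees with (4.16) when $A$ is replaced by its first-order value.

### C. The Screening Limit

By (4.15), $C_2\equiv0$ forces $\tau^{(2)}=0$, and $C_3\equiv0$ forces $\tau^{(3)}=0$. Suppose both hold. Then $A=M_2=M_3=0$, and (4.9) applies with $j_0=4$. Suppose also that $C_4\equiv0$. We show that $\Lambda$ is then strictly positive, by examining the angular harmonics of $C_4$ in turn.

**The fourth harmonic.** We now have $z=w-M_4/(12w^3)+O(w^{-4})$. Hence $\Phi_n=z^n$ and $c_{n,4-n}=-nM_4/12$ for $n=1,2,3$. By (4.13), each entry $\tau^{(4)}_{n-4,n}$ is a positive multiple of $M_4$. The weights (4.8) are positive too, so the vanishing of this harmonic forces $M_4=0$. All entries of $\tau^{(4)}$ with $|m|+|n|=4$ then vanish.

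It follows that $V=O(|z|^{-5})$ and $w-z=O(|z|^{-4})$, so the moments

$$\mu=\int V|z|^2d^2z,\qquad\eta=\int Vz^2d^2z$$

converge. The regions $\Sigma_\rho$ and $\{|z|<\rho\}$ differ by an area $O(\rho^{-3})$. For integrands of size $O(\rho^2)$ they may be interchanged as $\rho\to\infty$.

**The second harmonic.** Equation (4.14) gives $\tau^{(4)}_{02}=\eta/8$. For the entries $\tau^{(4)}_{\mp1,1}$, let $(v_0,v)$ stand for $(w,z)$ or $(\bar w,\bar z)$, respectively. Then (4.12) gives

$$4\tau^{(4)}_{\mp1,1}=[v_0,u_1^{(1)}]+[v_0\rho^2/8,\,z].$$

The definition of $u_1$ shows that $u_1^{(1)}=O(\rho^3)$, with gradient $O(\rho^2)$. With an error $O(1/\rho)$, we may thus replace $v_0$ by $v$ in the first bracket and $z$ by $w$ in the second. Green's identity turns the sum into

$$\int_{\Sigma_\rho}vz\,e^{2\Omega}d^2z-\int_{|w|<\rho}v_0w\,d^2w\ \longrightarrow\ \int Vvz\,d^2z .$$

Therefore

$$\tau^{(4)}_{-1,1}=\frac\eta4,\qquad\tau^{(4)}_{11}=\tau^{(4)}_{-1,-1}=\frac\mu4 .\tag{4.18}$$

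The coefficient of $e^{-2i\varphi}$ in $C_4$ is a positive multiple of $\eta$. So $\eta=0$, and $\tau^{(4)}$ is diagonal.

**The isotropic part.** The $k^2$ coefficient of $\tau e_0$ has integral $A=0$. Hence $u_0^{(1)}-\rho^2/4$ is harmonic outside $\mathcal D$ and decays, so its angular mean is zero. The function $\psi=u_0^{(1)}-|z|^2/4$ then satisfies

$$\Delta_E\psi=V,\qquad\psi=O(|z|^{-1}),\qquad\nabla\psi=O(|z|^{-2}),$$

where $\Delta_E$ is the Euclidean Laplacian in $z$. Define

$$\mathcal E=-\int\psi V\,d^2z=\int|\nabla\psi|^2d^2z .\tag{4.19}$$

Since $V\not\equiv0$, we have $\mathcal E>0$.

At order $k^4$, Eq. (4.12) reads

$$\tau^{(4)}_{00}=[1,u_0^{(2)}]+[\rho^2/4,u_0^{(1)}]+[\rho^4/64,1].$$

The middle bracket vanishes because $u_0^{(1)}-\rho^2/4$ has zero angular mean. The other two give

$$\int_{\Sigma_\rho}\Big(\frac{|z|^2}4+\psi\Big)(1+V)\,d^2z-\int_{|w|<\rho}\frac{|w|^2}4\,d^2w\ \longrightarrow\ \frac\mu4-\mathcal E+\lim_{r\to\infty}\int_{|z|<r}\psi\,d^2z .$$

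Because $\int V\,d^2z=0$ and $V=O(r^{-5})$, the angular mean of $\psi$ on $|z|=r$ is $O(r^{-3})$, with derivative $O(r^{-4})$. Green's identity for $\psi$ and $|z|^2/4$ then shows that the last limit equals $\mu/4$. Thus

$$\tau^{(4)}_{00}=\frac\mu2-\mathcal E=2\tau^{(4)}_{11}-\mathcal E .\tag{4.20}$$

This identity is the obstruction to screening: the two diagonal entries cannot both vanish.

**The logarithmic term.** By (4.8), $J_\alpha(1,1)/J_\alpha(0,0)=(\alpha+1)/(\alpha-1)$. The values of this ratio at $\alpha=4+\nu$ and $\alpha=8+\nu$ are

$$t=\frac{5+\nu}{3+\nu},\qquad t'=\frac{9+\nu}{7+\nu},\qquad t>t'>1 .$$

The condition $C_4\equiv0$ reduces to $\tau^{(4)}_{00}+2t\,\tau^{(4)}_{11}=0$. Together with (4.20), it gives

$$\tau^{(4)}_{11}=\frac{\mathcal E}{2(1+t)},\qquad\tau^{(4)}_{00}=-\frac{t\,\mathcal E}{1+t} .$$

Equation (4.11) becomes $\Lambda=J_{8+\nu}(0,0)\big[(\tau^{(4)}_{00})^2-2t'(\tau^{(4)}_{11})^2\big]$. We conclude that, whenever $C_2\equiv C_3\equiv C_4\equiv0$,

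$$W_\nu=-\frac1{4\pi^2}\sum_{j=5}^7\frac{C_j(\varphi)}{\rho^{j+1+\nu}}+\kappa_\nu\,\mathcal E^2\frac{\ln\rho}{\rho^{9+\nu}}+O(\rho^{-9-\nu}),\tag{4.21}$$

with the universal constant

$$\kappa_\nu=\frac{J_{8+\nu}(0,0)}{16\pi^3}\,\frac{2t^2-t'}{(1+t)^2}>0 .\tag{4.22}$$

There are now two possibilities for any array. If one of $C_2,\dots,C_7$ is not identically zero, the first such coefficient gives the leading term. Otherwise the logarithm in (4.21) does. This proves the list (1.1). A nonzero trigonometric polynomial has finitely many zeros, so **every nontrivial compensated array satisfies**

$$\liminf_{\rho\to\infty}\ \frac{\rho^{9+\nu}}{\ln\rho}\,\big|W_\nu(\rho e^{i\varphi})\big|>0\tag{4.23}$$

**in all but finitely many directions $\varphi$.**

### D. An Array that Attains the Limit

Fix $\nu$ and a length $d$. Place a defect of strength $b_0$ at the origin. Add four concentric regular octagons of radii $r_i=d\sqrt i$, $i=1,\dots,4$, with strength $b_i/8$ at each vertex. If $\sum_{i=0}^4b_i=0$, these 33 defects form a compensated array.

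The map $F$ commutes with rotation by $\pi/4$, so $\tau_{mn}=0$ unless $8$ divides $m-n$. For $j\le7$ only diagonal entries remain, and these are even in $k$. Hence $C_3=C_5=C_7=0$, while $C_2$, $C_4$ and $C_6$ are real constants. It remains to make these three constants vanish.

For small $b$ we may keep $\chi$ and $\mathcal D$ fixed. Then $\sigma\in L^\infty(\mathcal D)$ and $h\in L^2(\mathcal D)$ depend smoothly on $b$, and so do the $C_j$. At $b=0$ we have $B=0$, so $C_j=0$ and the first variations satisfy $\delta\tau=\delta B$. In the coordinate $z$, $\delta\tau_{mm}$ is the first variation of

$$\int_{|F(z)|<R}\Big(|\nabla(e_m\circ F)|^2+k^2e^{2\Omega}|e_m\circ F|^2\Big)d^2z .$$

Since $e_m$ solves the flat equation, the variation $\xi=\delta F$ contributes only the boundary term

$$\oint_{|z|=R}\Big\{2\,\mathrm{Re}\big[(\xi\cdot\nabla e_m)\,\partial_r\bar e_m\big]-\big(|\nabla e_m|^2+k^2|e_m|^2\big)\xi_r\Big\}dl .$$

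The coefficients of the polar components $\xi_r$ and $\xi_\theta$ in this integrand do not depend on $\theta=\arg z$. By (2.2), $\xi_r+i\xi_\theta=e^{-i\theta}\delta f$ has zero angular mean. The boundary term therefore vanishes, leaving

$$\delta\tau_{mm}=k^2\int_{|z|<R}2\,\delta\Omega\;I_m(k|z|)^2\,d^2z .\tag{4.24}$$

The Taylor coefficients of $I_m^2$ are nonnegative, and those of $I_0^2$ are positive at every even order. By (2.4) and (4.10), $\delta C_{2l}$ is thus a positive multiple of $\sum_i i^l\,\delta b_i$ for $l=1,2,3$.

Together with $\sum_i\delta b_i$, these linear forms make up a Vandermonde system of rank four. Its kernel is spanned by $(1,-4,6,-4,1)$. The implicit function theorem now provides a smooth curve

$$b(\epsilon)=\epsilon\,(1,-4,6,-4,1)+O(\epsilon^2)\tag{4.25}$$

of compensated arrays on which $C_2=C_4=C_6=0$ exactly. For small $\epsilon\ne0$ the array is nontrivial, and the sum in (4.21) is absent. The bound (4.23) is therefore sharp.

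For the point charge, $t=5/3$, $t'=9/7$ and $J_8(0,0)=385875\,\pi^2/2^{17}$. Every optimally screened array thus has

$$U_{\rm ele}=\frac{14828625}{2^{26}\,\pi}\;q^2\mathcal E^2\,\frac{\ln\rho}{\rho^9}+O(\rho^{-9}).\tag{4.26}$$

### E. Self-Forces

Orient the axes so that $M_2$ is real. Differentiating (4.16) and (4.17) gives

$$\vec F_{\rm ele}=-\frac{3q^2}{64\rho^4}\Big[(A+3\pi M_2\cos2\varphi)\,\hat\rho+2\pi M_2\sin2\varphi\,\hat\varphi\Big]+O(\rho^{-5}),\tag{4.27}$$

$$\vec F_{\rm mag}=-\frac{45\mathfrak m^2}{1024\rho^6}\Big[(3A+5\pi M_2\cos2\varphi)\,\hat\rho+2\pi M_2\sin2\varphi\,\hat\varphi\Big]+O(\rho^{-7}).\tag{4.28}$$

Equations (3.1) and (3.2) make these forces explicit for both quadrupoles. Each of $A$ and $M_2$ enters the two forces with the same sign. The electric–magnetic sign reversal known for wires [8,10] does not extend to these sources.

For the square quadrupole with small $|\beta|$, attractive and repulsive sectors alternate. As $|\beta|\to1$, $A_{\rm sq}$ diverges while $M_2$ stays bounded. A sufficiently strong square quadrupole therefore attracts distant sources in every direction.

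For the polygons (3.3), $M_2=0$, while (2.5) gives $A>0$. They all attract a distant point charge isotropically, with force $3q^2A/(64\rho^4)$ to leading order. First-order superposition would predict a force of order $\rho^{-N-2}$. It gives the wrong exponent for every $\beta\neq0$, however small.

Finally, the expansions can be differentiated, so (4.23) also holds with $W_\nu$ replaced by $\rho\,\partial_\rho W_\nu$. The force cannot decay faster than $\rho^{-10}\ln\rho$ for a charge, or $\rho^{-12}\ln\rho$ for a loop. An array that is optimal for the source in question always repels it:

$$\vec F_{\rm ele}\sim18\,\kappa_0\,q^2\mathcal E^2\,\frac{\ln\rho}{\rho^{10}}\,\hat\rho,\qquad\vec F_{\rm mag}\sim22\,\kappa_2\,\mathfrak m^2\mathcal E^2\,\frac{\ln\rho}{\rho^{12}}\,\hat\rho .\tag{4.29}$$

## V. Conclusion

We have obtained the far-field self-interaction of a point charge and of an axial current loop for all compensated arrays of disclinations, without expanding in the Frank angles. At leading order these sources respond to the excess area of the array as well as to its quadrupole moment.

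Unlike wires, localized sources cannot be screened to arbitrary order. Cancelling the first three orders of the self-energy forces a logarithmic term whose coefficient is a universal positive multiple of $\mathcal E^2$. The fastest possible decay is $\rho^{-9}\ln\rho$ for a charge and $\rho^{-11}\ln\rho$ for a loop, and both rates are attained.

The optimal arrays constructed here use continuously tuned Frank angles. We have not determined whether the limit can be reached with the quantized angles of a crystal, or with fewer than 33 defects.
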